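\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Query-optimal quantum anomaly detection with multivariate Gaussian distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian anomaly detection (GAD) fits a normal distribution to $M$ points with $D$ features and flags the points of low density. A recent quantum algorithm of Yu et al.\ fits the model to log-density error $\epsilon$ with $O(D^2\kappa^4/\epsilon^2)$ queries to the data entries, where $\kappa$ is an effective condition number. In this paper, we determine the quantum query complexity of this task on large datasets, up to logarithmic factors. It is $D^{3/2}\kappa^{3/2}/\epsilon$ for $\kappa\le D^2$, it is $D^{5/2}\kappa/\epsilon$ for $D^2\le\kappa\le D^3$, and it is $D\kappa^{3/2}/\epsilon$ for $\kappa\ge D^3$. Our algorithm whitens the data in amplitude form and reads whole data points, if at all, only after the informative ones have been amplified. It also improves on the running time of Yu et al., and it saves up to a factor $D^{3/2}$ in queries over general-purpose quantum tomography and mean estimation. The matching lower bound holds for all quantum algorithms and is proved by continuing their output probabilities to complex parameters. The same method gives a classical lower bound. Together with a sampling algorithm, it shows that the quantum query advantage for GAD is polynomial.
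\end{abstract}

\section{Introduction}

Quantum algorithms are faster than the best known classical ones for factoring \cite{Shor}, search \cite{Grover} and certain linear-algebra problems \cite{HHL}. Quantum machine learning asks how far such gains extend to data analysis \cite{QML}. For a given task, a full answer needs both an algorithm and a lower bound in the same model of data access.

Anomaly detection is the task of recognizing observations that do not fit the bulk of a dataset \cite{CBK}. Gaussian anomaly detection (GAD) computes the mean vector $\bm\mu$ and the covariance matrix $C$ of $M$ training points in $\mathbb R^D$. It then flags a point $\bm x$ when the corresponding normal density $p(\bm x)$ is below a threshold. An exact fit reads all $MD$ entries, so it is natural to ask how many queries an accurate fit needs.

Quantum anomaly detection began with Liu and Rebentrost \cite{LR} and remains an active subject \cite{YMWL}. Liang et al.\ \cite{Liang} proposed the first quantum algorithm for GAD. Guo et al.\ \cite{Guo} found a flaw in it and gave an algorithm for uncorrelated features. Yu et al.\ \cite{Yu} treated general covariance matrices with shallow circuits. When the eigenvalues of $C$ are at least $D/\kappa$, their algorithm takes time
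\[
O\!\left(D^2\kappa^2(D+\kappa)^2\log(M)/\epsilon^2\right).
\]
Several general-purpose tools also apply: mixed-state tomography \cite{ACGN}, multivariate mean estimation \cite{CHJ} and spectral approximation \cite{AG}. They give $\tO(\min\{D\kappa^2,D^{5/2}\kappa^{3/2}\}/\epsilon)$ queries, as we explain in section~\ref{sec:disc}. Quantum covariance estimation is surveyed in \cite{HK}. We know of no earlier lower bound for GAD.

In this paper we show that the quantum query complexity of GAD is, up to logarithmic factors,
\begin{equation}\label{eq:Q}
Q:=\frac{D^{3/2}\kappa}{\epsilon}\left(\min\{\sqrt\kappa,D\}+\sqrt{\kappa/D}\right)\asymp
\begin{cases}
D^{3/2}\kappa^{3/2}/\epsilon, & \kappa\le D^2,\\
D^{5/2}\kappa/\epsilon, & D^2\le\kappa\le D^3,\\
D\kappa^{3/2}/\epsilon, & \kappa\ge D^3.
\end{cases}
\end{equation}
The algorithm uses three known ideas. These are gradient estimation \cite{Jordan} with the symmetric readout of \cite{ACGN}, the truncation argument of \cite{CHJ}, and preconditioning by a coarse spectral approximation as in \cite{AG}. Our saving comes from applying the preconditioner to amplitudes, which weights the data points by their leverage scores without reading any of them in full. The main new technique is in the lower bound. It shows that a weak signal hidden under correlated Gaussian noise is hard to learn even when the oracle returns every entry to high precision.

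Section~\ref{sec:pre} states the problem and the tools. Section~\ref{sec:alg} describes the algorithm, and section~\ref{sec:cx} gives its analysis and the lower bounds. Section~\ref{sec:disc} compares it with earlier work, and section~\ref{sec:con} concludes. The lower bounds are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

We first reduce GAD to approximating one matrix, and then list the published subroutines that we need. The spectral, Frobenius and trace norms are $\norm{\cdot}$, $\norm{\cdot}_F$ and $\norm{\cdot}_*$. The symbols $\tO$ and $\tOm$ hide powers of $\log(4\kappa/\epsilon)$. In time bounds, $\tO$ also hides powers of $\log M$ and of the word length $n$.

\subsection{Classical GAD}\label{sec:cgad}

The dataset consists of $M\ge2$ points $\bm x_i\in(-1,1)^D$, whose entries have a sign and $n$ binary digits. Its model is the normal density $p$ with parameters
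\[
\bm\mu=\frac1M\sum_i\bm x_i,\qquad C=\frac1{M-1}\sum_i(\bm x_i-\bm\mu)(\bm x_i-\bm\mu)^\top .
\]
As in \cite{Yu}, we are given $\kappa$ with $C\succeq(D/\kappa)\Id$. Since $C_{jj}\le2$, we have $\kappa\ge D/2$. For $0<\epsilon\le1$, an algorithm \emph{solves GAD} if, with probability at least $2/3$, it outputs $\hat{\bm\mu}$ and $\hat C$ whose normal density $\hat p$ satisfies
\begin{equation}\label{eq:goal}
\dist(\hat p,p):=\max_{\bm x\in[-1,1]^D}|\ln\hat p(\bm x)-\ln p(\bm x)|\le\epsilon .
\end{equation}
The error analysis of \cite{Yu} proceeds by bounding this quantity. Under \eqref{eq:goal}, every point of the cube is classified correctly unless its density is within a factor $e^{\epsilon}$ of the threshold.

Let $d=D+1$, $c_M=(M-1)/M$ and $\bm z(\bm x)=(\sqrt D,\bm x)/\sqrt{2D}\in\mathbb R^d$. Then $d\le4\kappa$, and $1/2\le\norm{\bm z(\bm x)}^2\le1$ on the cube. With $\bm z_i=\bm z(\bm x_i)$, the \emph{moment matrix} $S=\frac1M\sum_i\bm z_i\bm z_i^\top$ equals
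\begin{equation}\label{eq:S}
S(\bm\mu,C):=\frac1{2D}\,U\begin{pmatrix}D&0\\0&c_MC\end{pmatrix}U^\top,\qquad
U=\begin{pmatrix}1&0\\ \bm\mu/\sqrt D&\Id\end{pmatrix}.
\end{equation}
Every positive definite matrix with top-left entry $1/2$ has this form for exactly one pair $(\bm\mu,C)$. Since $\norm{U^{-1}}\le2$,
\begin{equation}\label{eq:Sbounds}
\Id/(16\kappa)\preceq S\preceq\Id .
\end{equation}

\begin{lemma}\label{lem:red}
Let $\eta=\epsilon/(64\kappa)$ and suppose that $(1-2\eta)S\preceq\hat S\preceq(1+2\eta)S$. Then the pair defined by $S(\hat{\bm\mu},\hat C)=\hat S/(2\hat S_{00})$ satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $\bm z^\top S^{-1}\bm z=1+(\bm x-\bm\mu)^\top(c_MC)^{-1}(\bm x-\bm\mu)$. Hence
\[
\ln p(\bm x)=\mathrm{const}-\tfrac12\ln\det S-\tfrac{c_M}2\,\bm z^\top S^{-1}\bm z,
\]
where the constant depends only on $D$ and $M$. Since $\eta\le1/32$, the matrix $\hat S/(2\hat S_{00})$ lies between $e^{-5\eta}S$ and $e^{5\eta}S$. By \eqref{eq:Sbounds}, the error is at most $\frac52\eta d+8\kappa(e^{5\eta}-1)\le58\kappa\eta\le\epsilon$.
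\end{proof}

Lemma~\ref{lem:red} already gives a classical algorithm. We have $\norm{S^{-1/2}\bm z_i}^2\le16\kappa$. By the matrix Chernoff bound \cite{Tropp}, the moment matrix of $O(\kappa\eta^{-2}\log d)$ uniformly sampled points is therefore a valid $\hat S$ with probability at least $2/3$. This takes $\tO(D\kappa^3/\epsilon^2)$ queries and time $\tO(D^2\kappa^3/\epsilon^2)$.

\subsection{Subroutines}

A unitary \emph{block-encodes} a matrix if that matrix is its block on the all-zero ancilla state. It \emph{prepares} a subnormalized vector if that vector is the component of its output in which the flag qubits are zero. We use the following results, with error $\tau$.

\begin{enumerate}
\item[(F1)] A $d\times d$ matrix of norm at most one can be block-encoded with $d^2\,\mathrm{polylog}(d/\tau)$ gates, by factoring a unitary dilation into two-level rotations \cite{Reck}. Finding the rotations takes $d^3\,\mathrm{polylog}(d/\tau)$ operations. This can be done reversibly, so the matrix may be held in a quantum register.
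\item[(F2)] Suppose $V$ prepares $\ket\psi$, $\gamma\ge1$ and $\gamma\norm\psi\le1/2$. Then $O(\gamma\log(\gamma/\tau))$ uses of $V$ and $V^\dagger$ prepare $\gamma\ket\psi$ \cite{GSLW}.
\item[(F3)] Given a block-encoding of a Hermitian matrix $\mathcal H$, one can implement $e^{\mathrm i\beta\mathcal H}$ with $O(\beta+\log(1/\tau))$ uses of it and its inverse \cite{LC,GSLW}.
\item[(F4)] Let a $d\times d$ matrix have independent centered entries of sub-Gaussian norm at most $b$. Its norm is $O(b(\sqrt d+t))$ with probability at least $1-2e^{-t^2}$ \cite[Theorem 4.4.5]{Ver}. Entries bounded by $b$ have sub-Gaussian norm $O(b)$.
\end{enumerate}

\section{Quantum algorithm for GAD}\label{sec:alg}

We access the data through the entry oracle of \cite{Guo},
\begin{equation}\label{eq:oracle}
O_X:\ket i\ket j\ket t\mapsto\ket i\ket j\ket{t\oplus x_{ij}} .
\end{equation}
The oracles of \cite{Yu} are its restrictions to a fixed feature $j$; see section~\ref{sec:data}.

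\begin{theorem}\label{thm:up}
GAD can be solved with $\tO(Q)$ queries to $O_X$ and $\tO(D^2Q)$ elementary gates and classical operations, where $Q$ is given by \eqref{eq:Q}.
\end{theorem}

The algorithm has two parts, which call the same procedure. Given a matrix $A$ with $S\preceq A\preceq2\Id$, the procedure estimates the whitened moment matrix
\[
B=A^{-1/2}SA^{-1/2}=\frac1M\sum_i\bm y_i\bm y_i^\top\preceq\Id,\qquad \bm y_i=A^{-1/2}\bm z_i .
\]
We write $\rho=B/(4d)$ and $\langle G,\rho\rangle=\sum_{jk}G_{jk}\rho_{jk}$. Let $K=\Theta(d^{3/2}/\eta)$ be a power of two and let $r=\Theta(\log d)$, both with large enough constants. Let $\tau$ be a small enough constant times $r^{-2}$.

\subsection{Part 1: Estimating a whitening matrix}

The first part runs the following steps with $A=\Id$. We state them for general $A$, since Part 2 reuses them.

(1.1) Create the state $\frac1{\sqrt M}\sum_i\ket i\otimes\big(\frac1{\sqrt2}\ket0+\frac1{\sqrt{2D}}\sum_{j=1}^D\ket j\big)$. For $j\ge1$, multiply the amplitude by $x_{ij}$, using the amplitude transduction of \cite{SLSB} and a phase for the sign. With $O(1)$ queries, this prepares $M^{-1/2}\sum_i\ket i\otimes\bm z_i$.

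(1.2) Apply a block-encoding of $(16\kappa A)^{-1/2}$, which has norm at most one by \eqref{eq:Sbounds}. Amplify the result by $\gamma=2\sqrt{\kappa/d}\ge1$ using (F2). This gives a unitary $V$ that prepares
\begin{equation}\label{eq:Psi}
\ket\Psi=\frac1{2\sqrt{dM}}\sum_i\ket i\otimes\bm y_i=\sum_i\sqrt{q_i}\,\ket i\otimes\bm u_i,
\end{equation}
where $q_i=\norm{\bm y_i}^2/(4dM)$ and $\bm u_i=\bm y_i/\norm{\bm y_i}$. Fact (F2) applies because $\sum_iq_i=\operatorname{Tr}\rho\le1/4$.

Next, put $d^2$ registers into the uniform superposition of all $d\times d$ matrices $G$ with entries in $\{-\frac{K-1}2,-\frac{K-3}2,\dots,\frac{K-1}2\}$. Either of the steps (1.3) and (1.3$'$) turns it into an approximation of
\begin{equation}\label{eq:Phi}
\ket\Phi=K^{-d^2/2}\sum_Ge^{\mathrm i\langle G,\rho\rangle}\ket G .
\end{equation}
We use (1.3) if $\kappa\le D^2$, and (1.3$'$) otherwise.

(1.3) Let $\beta=\Theta\big(K(\sqrt d+\sqrt{\ln(1/\tau)})\big)$. Controlled on $G$, block-encode $(G+G^\top)/(2\beta)$ on the second register of \eqref{eq:Psi}. Restrict this operator to the flagged subspace and conjugate it by $V$. The result block-encodes its expectation in $\ket\Psi$, which is $\langle G,\rho\rangle/\beta$, as a diagonal operator on the $G$ registers. Evolve for time $\beta$ using (F3).

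(1.3$'$) Let $\beta=K\sqrt{\ln(Kd/\tau)}$, and let $[\,\cdot\,]_\beta$ denote clipping to $[-\beta,\beta]$. Controlled on $i$ and $G$, read $\bm x_i$ with $D$ queries, compute $[\bm u_i^\top G\bm u_i]_\beta/\beta$, transfer it to an amplitude, and uncompute. Conjugation by $V$ as in (1.3) block-encodes $h(G)/\beta$, where
\[
h(G)=\sum_iq_i\,[\bm u_i^\top G\bm u_i]_\beta .
\]
Evolve for time $\beta$. The $D$ queries lie outside the amplification in $V$, so their cost is added to $\gamma$ rather than multiplied by it.

(1.4) For each register $(j,k)$, draw an independent uniform $\omega\in[0,2\pi)$ and apply $\ket g\mapsto e^{\mathrm i\omega g}\ket g$. Measure in the basis $K^{-1/2}\sum_ge^{2\pi\mathrm igl/K}\ket g$, $0\le l<K$, and record the angle $2\pi l/K-\omega$.

(1.5) Repeat the above $r$ times. For each $(j,k)$, select the recorded angle around which the shortest centered arc holds more than half of the $r$ angles, breaking ties at random. Call it $\hat\rho_{jk}\in(-\pi,\pi]$, and return $\hat B=2d(\hat\rho+\hat\rho^\top)$.

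With $A=\Id$ we have $B=S$. Part 1 outputs the whitening matrix $A_1=\hat B+\eta\Id$. Steps (1.3)--(1.5) follow the tomography algorithm of \cite{ACGN}, and the clipping in (1.3$'$) follows \cite{CHJ}.

\subsection{Part 2: Estimating the mean values and the covariance matrix}

(2.1) Run steps (1.1)--(1.5) with $A=A_1$ to obtain a new $\hat B$, and set $\hat S=A_1^{1/2}\hat BA_1^{1/2}$.

(2.2) Read $\hat{\bm\mu}$ and $\hat C$ off the matrix $\hat S/(2\hat S_{00})$ by \eqref{eq:S}.

After one factorization of $\hat C$, each new point can be scored classically in $O(D^2)$ operations, with no further queries.

\section{Complexity analysis}\label{sec:cx}

We analyze the common procedure, then the whole algorithm, and then turn to lower bounds.

\subsection{Complexity of estimating the whitened moment matrix}

\begin{lemma}\label{lem:proc}
If $S\preceq A\preceq2\Id$, steps (1.1)--(1.5) return $\hat B$ with $\|\hat B-B\|\le\eta$ with probability at least $0.9$. They make $\tO(K\sqrt\kappa)$ queries with step (1.3), and $\tO(K(D+\sqrt{\kappa/D}))$ queries with step (1.3$'$).
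\end{lemma}

\begin{proof}
We run all subroutines and arithmetic, including the choice of $\omega$, to a small enough inverse-polynomial precision in $\kappa/\epsilon$. This costs only logarithmic factors.

\emph{The prepared state.} In (1.3), fact (F4) gives $\norm G\le\beta/2$ for all but a fraction $\tau$ of the matrices $G$. The circuit is controlled on $G$, so the exceptional matrices affect only their own branches. The state is thus within $O(\sqrt\tau)$ of $\ket\Phi$.

In (1.3$'$), we have $\langle G,\rho\rangle=\sum_iq_i\bm u_i^\top G\bm u_i$. For a unit vector $\bm u$, the sum $\bm u^\top G\bm u=\sum_{jk}u_ju_kG_{jk}$ has independent centered terms, and $\sum_{jk}u_j^2u_k^2=1$. Hoeffding's inequality gives $\Pr[|\bm u^\top G\bm u|>\beta]\le2e^{-2\beta^2/K^2}$. Also $|\bm u^\top G\bm u|\le Kd/2$, so
\[
\E_G|h(G)-\langle G,\rho\rangle|\le Kd\,e^{-2\beta^2/K^2}\le\tau .
\]
Since $|e^{\mathrm ia}-e^{\mathrm ib}|^2\le2|a-b|$, the state is again within $O(\sqrt\tau)$ of $\ket\Phi$. By the choice of $\tau$, we may assume that all $r$ copies equal $\ket\Phi$, at a loss of $0.01$ in probability.

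\emph{The readout.} The state $\ket\Phi$ is a product state, so different entries have independent errors. In (1.4), the error $e\in(-\pi,\pi]$ of a recorded angle, relative to $\rho_{jk}$, has the even density
\[
\frac{\sin^2(Ke/2)}{2\pi K\sin^2(e/2)}\le\frac{\pi}{2Ke^2}.
\]
Hence $|e|\le e_0:=4\pi/K$ with probability at least $3/4$. With probability at least $0.99$, more than half of the $r$ errors are at most $e_0$ for every entry. Condition on this event.

An accurate angle then has a majority within distance $2e_0$. So does the selected angle, and that majority contains an accurate angle. The selected error is therefore at most $3e_0$. There is no wrap-around, since $|\rho_{jk}|\le1/4$. The conditioning acts on each entry separately, and both it and the selection rule respect the reflection $e\mapsto-e$. Thus $\hat\rho-\rho$ has independent centered entries bounded by $3e_0$. By (F4), with probability at least $0.99$,
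\[
\|\hat B-B\|\le4d\norm{\hat\rho-\rho}=O(d^{3/2}/K)\le\eta .
\]

\emph{The cost.} One use of $V$ makes $\tO(\sqrt{\kappa/d})$ queries. Step (1.3) uses $V$ and its inverse $\tO(K\sqrt d)$ times. Step (1.3$'$) uses them $\tO(K)$ times, with $O(D)$ further queries per use.
\end{proof}

\subsection{Complexity of the whole algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Both calls succeed with probability at least $0.8$. After Part 1, \eqref{eq:Sbounds} gives
\[
S\preceq A_1\preceq S+2\eta\Id\preceq(1+32\kappa\eta)S\preceq2S\preceq2\Id .
\]
After Part 2 we have $\pm(\hat S-S)\preceq\eta A_1\preceq2\eta S$, so Lemma~\ref{lem:red} gives \eqref{eq:goal}. Since $K=O(D^{3/2}\kappa/\epsilon)$, Lemma~\ref{lem:proc} bounds the number of queries by $\tO(Q)$.

Each block-encoding from (F1) and each evaluation of $\bm u_i^\top G\bm u_i$ takes $\tO(d^2)$ gates, and there are $\tO(Q)$ of them. The rotations in (F1) are computed and uncomputed once per copy of $\ket\Phi$. This work, the readout and the classical linear algebra cost $\tO(d^3)$ in total.
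\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{thm:low}
There is an absolute constant $D_0$ with the following property. Let $D\ge D_0$, $\kappa\ge8D$, $0<\epsilon\le1$, $M\ge(\kappa/\epsilon)^{12}$ and $n\ge3\log_2(\kappa/\epsilon)$.
\begin{enumerate}
\item[(a)] Every quantum algorithm that solves GAD makes $\Omega\big(Q/\log^2(\kappa/\epsilon)\big)$ queries to $O_X$.
\item[(b)] Every randomized classical algorithm that solves GAD makes $\tOm\big(\kappa^2(D^2+\kappa)/\epsilon^2\big)$ queries.
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{app:A} and~\ref{app:B}. We hide $\Theta(D^2)$ signs in the directions of smallest variance, in such a way that any model satisfying \eqref{eq:goal} reveals them. A rank argument shows that the output probabilities of a successful algorithm must grow to $e^{\Omega(D^2)}$ when the signs are scaled by a complex number of modulus two. We then bound that growth by the number of queries.

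Two families of datasets give the two terms in \eqref{eq:Q}. In the first, the informative points are rare. In the second, every point is informative, but its signal is masked by much larger correlated noise. Removing the mask from one point costs about $\min\{\sqrt\kappa,D\}$ queries, which mirrors the choice between steps (1.3) and (1.3$'$).

\section{Discussion}\label{sec:disc}

Table~\ref{tab} compares the bounds. We discuss them in terms of hardware, time and data.

\begin{table}[ht]
\centering\small
\caption{Entry queries for solving GAD, with logarithmic factors omitted. A dagger marks a bound that we obtain by applying the cited result through Lemma~\ref{lem:red}.}\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
Method & Queries & At $\kappa=D^3$\\
\midrule
Yu et al.\ \cite{Yu} & $D^2\kappa^4/\epsilon^2$ & $D^{14}/\epsilon^2$\\
Classical sampling (section~\ref{sec:cgad}) & $D\kappa^3/\epsilon^2$ & $D^{10}/\epsilon^2$\\
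Spectral approximation$^\dagger$ \cite{AG} & $D^{3/2}\kappa^{5/2}/\epsilon^2$ & $D^{9}/\epsilon^2$\\
Preconditioned mean estimation$^\dagger$ \cite{CHJ,AG} & $D^{5/2}\kappa^{3/2}/\epsilon$ & $D^{7}/\epsilon$\\
Mixed-state tomography$^\dagger$ \cite{ACGN} & $D\kappa^2/\epsilon$ & $D^{7}/\epsilon$\\
\midrule
This paper, quantum upper and lower bound & $Q$ & $D^{11/2}/\epsilon$\\
This paper, classical lower bound & $\kappa^2(D^2+\kappa)/\epsilon^2$ & $D^9/\epsilon^2$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Hardware efficiency}

Our circuits make $\tO(Q)$ sequential queries, whereas each circuit of \cite{Yu} makes $O(1)$. Our algorithm is therefore meant for a fault-tolerant machine. Where only shallow circuits are available, the classical sampler of section~\ref{sec:cgad} already improves on the time bound of \cite{Yu} by a factor $\tOm(\kappa)$. We do not determine the optimal trade-off between depth and queries. Such trade-offs were recently settled for several other problems \cite{AGK}.

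\subsection{Time efficiency}

The time in Theorem~\ref{thm:up} is at most $\tO(D^{7/2}\kappa^{3/2}/\epsilon)$. Up to logarithms, this is below the bound of \cite{Yu} by a factor $\kappa^{5/2}/(D^{3/2}\epsilon)=\Omega(\kappa/\epsilon)$.

The marked rows of Table~\ref{tab} arise as follows.
\begin{itemize}
\item The algorithm of \cite{AG} makes $\tO(\sqrt{M'd}/\eta)$ row queries on a uniform sample of $M'=\tO(\kappa/\eta^2)$ points. A row query costs $D$ entry queries.
\item After whitening, $\E_i\norm{\bm y_i}^4\le16\kappa d$. The estimator of \cite{CHJ} then reaches Frobenius error $\eta$ with $\tO(d\sqrt{\kappa d}/\eta)$ row queries.
\item The tomography of \cite{ACGN} estimates $S$ to spectral error $\eta/(16\kappa)$ with $\tO(d\kappa/\eta)$ uses of step (1.1).
\end{itemize}
Theorem~\ref{thm:up} improves on the best of these by factors $\sqrt{\kappa/D}$, $\kappa/D^{3/2}$ and $D^{3/2}$ in the three ranges of \eqref{eq:Q}. At the endpoint $\kappa=\Theta(D)$, the bound from \cite{ACGN} already equals $Q$, and our contribution there is the proof of optimality.

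The exponential speedup in $M$ reported in \cite{Yu} is measured against exact classical fitting. It disappears against approximate fitting, because uniform sampling needs only entry access. Theorems~\ref{thm:up} and~\ref{thm:low} show that a polynomial query advantage remains, of at least $\tOm(\kappa/(\sqrt D\epsilon))$. Our optimality claims concern queries only, and we do not claim that the gate count is optimal.

\subsection{Data practicality}\label{sec:data}

Like \cite{Yu}, we need neither centered data nor uncorrelated features, and no norms have to be stored. If only the per-feature oracles of \cite{Yu} are available, one call to \eqref{eq:oracle} can be simulated by $O(D)$ calls to them. The time bound $\tO(D^2Q)$ absorbs this overhead, so it holds in their model too.

Theorem~\ref{thm:up} holds for every $M$ and $n$. Theorem~\ref{thm:low} needs polynomially many points and logarithmically many digits, and it concerns the uniform guarantee \eqref{eq:goal}. Small datasets, or the score of a single point, may be cheaper to handle.

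\section{Conclusions}\label{sec:con}

We have determined the quantum query complexity of fitting a Gaussian anomaly detector, up to logarithmic factors, jointly in the dimension, the condition number and the accuracy. It has three regimes, which meet at $\kappa=D^2$ and $\kappa=D^3$. One algorithm, with two ways of generating a phase, is optimal in all of them. The optimal gate count, the optimal depth trade-off, and the exact classical complexity for $\kappa\gg D$ remain open.

\appendix

\section{Proof of Theorem~\ref{thm:low}}\label{app:A}

Throughout, $D$ is sufficiently large, and the algorithm makes at most $T$ queries on every input. Let $m$ be the largest power of two with $145m\le D$. Put $N=m^2$ and $\Lambda=2D/\kappa\le1/4$. Let $R=\Theta((\kappa/\epsilon)^8)$ be a multiple of $2m^2$. Let $\bm h_1,\dots,\bm h_m\in\{\pm1\}^m$ be the rows of a Hadamard matrix.

\subsection{A subspace and a code}

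There is a matrix $J\in\mathbb R^{144m\times m}$ with orthonormal columns such that
\begin{equation}\label{eq:J}
\norm{J_{\mathcal I}}^2\le1/2\quad\text{for every set $\mathcal I$ of at most $m$ rows.}
\end{equation}
To see this, recall that the extreme singular values of an $a\times b$ standard Gaussian matrix, $a\ge b$, pass the bounds $\sqrt a\pm(\sqrt b+t)$ with probability at most $e^{-t^2/2}$ each \cite{DS}. Take such a matrix $\Xi$ of size $144m\times m$. It has at most $(144e)^m\le e^{6m}$ submatrices of $m$ rows. With probability at least $1-2e^{-2m}$, all of them have norm at most $6\sqrt m$, and the least singular value of $\Xi$ is at least $9\sqrt m$. Then $J=\Xi(\Xi^\top\Xi)^{-1/2}$ satisfies \eqref{eq:J}.

Let $\ell=3\sqrt{\ln m}$, and write $\bm s_a$ for row $a$ of a matrix $s$. By (F4) and Hoeffding's inequality, there is an absolute constant $c_1$ such that at least half of all $s\in\{\pm1\}^{m\times m}$ satisfy
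\[
\norm s\le c_1\sqrt m\qquad\text{and}\qquad\norm{J\bm s_a}_\infty\le\ell\ \text{ for all }a .
\]
A Hamming ball of radius $N/4$ contains at most a fraction $e^{-N/8}$ of all sign matrices. Greedy selection therefore gives a set $\mathcal C$ of at least $e^{N/8}/2$ such matrices, with pairwise Hamming distance at least $N/4$.

\subsection{A successful algorithm forces exponential growth}

Put $w=400c_1\epsilon\Lambda^2/m^{3/2}$. We consider random matrices $Y\in\mathbb R^{R\times D}$ with independent rows, whose law depends on $\theta\in\mathbb R^{m\times m}$. We call such a family \emph{admissible} if it satisfies three conditions.
\begin{enumerate}
\item[(C1)] For every bounded measurable $f$, the map $\theta\mapsto\E_\theta f(Y)$ extends to an entire function on $\mathbb C^N$.
\item[(C2)] For $\theta=s\in\mathcal C$, the entries have fourth moments at most one, and they all lie in $[-\frac14,\frac14]$ with probability at least $0.99$.
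\item[(C3)] In a fixed orthonormal basis, $\E_s[Y^\top Y]/R=W_s\oplus W'$ for $s\in\mathcal C$. Here $W'$ does not depend on $s$. The $2m\times2m$ matrix $W_s$ has norm at most $\Lambda$, and its upper right $m\times m$ block is $ws$.
\end{enumerate}

\begin{lemma}\label{lem:force}
Suppose that a $T$-query algorithm solves GAD, and fix an admissible family. Then there is a $T$-query algorithm of the same kind, quantum or classical, that reads rounded entries of $Y$ and outputs $o\in\mathcal C$ with probability $P_o(Y)$, and for which the following holds. For some $s\in\mathcal C$, some $t\in\mathbb C$ with $|t|=2$, and some $f=\sum_oc_oP_o$ with all $|c_o|=1$,
\[
|\E_{ts}f|\ge e^{N/100}.
\]
\end{lemma}

\begin{proof}
\emph{The dataset.} Replace row $i$ of $Y$ by $\xi_i(Y_i+\sqrt\Lambda\,\bm v_i)$, where $\xi_i\in\{\pm1\}$ and $\bm v_i\in\{\pm1\}^D$ are uniform and independent. These rows are centered, and their average covariance is
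\[
\Sigma_s=\Lambda\Id+\E_s[Y^\top Y]/R .
\]
To get a valid dataset, clip $Y$ to $[-\frac14,\frac14]$ beforehand, truncate the results to $n$ digits, and repeat the rows cyclically until there are $M$. Given the signs, each data entry depends on one entry of $Y$.

By (C2) and Chebyshev's inequality, the following holds with probability at least $0.98$. No clipping occurs, and all first and second moments of the dataset are within
\[
O(D/\sqrt R+2^{-n}+R/M)=O((\epsilon/\kappa)^3)
\]
of those of the normal density $p_s$ with parameters $(\bm0,\Sigma_s)$. In that case $C\succeq(\Lambda/2)\Id=(D/\kappa)\Id$, so the promise holds. Moreover $\norm{S-S(\bm0,\Sigma_s)}\le\eta/(8\kappa)$, so \eqref{eq:Sbounds} and Lemma~\ref{lem:red} give $\dist(p,p_s)\le\epsilon$. Hence $\dist(\hat p,p_s)\le2\epsilon$ with probability at least $0.6$.

\emph{Decoding.} For distinct $s,s'\in\mathcal C$, let $Z=\Sigma_s^{-1}-\Sigma_{s'}^{-1}$. The blocks $\Lambda\Id+W_s$ and $\Lambda\Id+W_{s'}$ have norm at most $2\Lambda$. The resolvent identity and (C3) give
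\[
\norm Z_*\ge\frac{\norm{W_s-W_{s'}}_*}{4\Lambda^2}\ge\frac{w\norm{s-s'}_*}{4\Lambda^2}
\ge\frac{w\norm{s-s'}_F^2}{4\Lambda^2\norm{s-s'}}\ge\frac{wm^{3/2}}{8c_1\Lambda^2}=50\epsilon .
\]
Let $Z_j$ be the rows of $Z$ in the standard basis. For a uniform sign vector $\bm v$, Khintchine's inequality \cite{Sz} gives
\[
\E\norm{Z\bm v}_1\ge2^{-1/2}\sum_j\norm{Z_j}\ge2^{-1/2}\norm Z_* .
\]
So some sign vectors satisfy $\bm u^\top Z\bm v\ge35\epsilon$. By polarization, one of the points $\bm x=(\bm u\pm\bm v)/2$ of the cube has $|\bm x^\top Z\bm x|\ge17\epsilon$. The values of $\ln p_s-\ln p_{s'}$ at $\bm x$ and at $\bm0$ differ by $|\bm x^\top Z\bm x|/2$. Therefore $\dist(p_s,p_{s'})>4\epsilon$.

Let the new algorithm output the $o\in\mathcal C$ that minimizes $\dist(\hat p,p_o)$, and set $\Pi_o(\theta)=\E_\theta P_o$. Then $\Pi_s(s)\ge0.6$ for every $s\in\mathcal C$.

\emph{Counting.} This step adapts the dimension argument of \cite{FGGS}. If the conclusion fails, then $\sum_o|\Pi_o(ts)|\le e^{N/100}$ for all $s\in\mathcal C$ and $|t|=2$. By Cauchy's formula, the homogeneous Taylor terms of degree $l$ satisfy
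\[
\sum_o|\Pi_o^{(l)}(s)|\le2^{-l}e^{N/100}.
\]
Truncate each $\Pi_o$ at degree $k=\lfloor N/50\rfloor$. This changes each row of the stochastic matrix $(\Pi_o(s))_{s,o\in\mathcal C}$ by at most $2^{-k}e^{N/100}\le0.1$ in $\ell_1$ norm. The truncated matrix is strictly diagonally dominant, so it has rank $|\mathcal C|\ge e^{N/8}/2$. But its columns are polynomials of degree at most $k$ on $\{\pm1\}^N$. Its rank is therefore at most $\sum_{l\le k}\binom Nl\le e^{N/10}$, a contradiction.
\end{proof}

A function has \emph{degree} at most $k$ if it is a sum of functions of at most $k$ entries each. The function $f$ of Lemma~\ref{lem:force} satisfies $|f|\le1$. By the polynomial method \cite{BBCMW}, it has degree at most $2T$.

\subsection{Rare informative points}

This family is a many-parameter version of approximate counting \cite{NW}. Let $\alpha=\arcsin\sqrt\Lambda\le\pi/6$. Split the rows into $2m^2$ equal groups labelled $(a,b,\pm)$. A row in group $(a,b,\pm)$ equals $\frac14(\bm h_a,\pm\bm h_b,\bm0)$ with probability $\sin^2(\alpha\pm\delta\theta_{ab})$, and is zero otherwise. Conditions (C1) and (C2) are immediate.

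Use the basis $\bm h_a/\sqrt m$ in each of the first two blocks of coordinates. The upper right block of $W_s$ is then $\frac{\sin2\alpha\,\sin2\delta}{32m}s$. It equals $ws$ for a choice of
\[
\delta=\Theta(\epsilon\Lambda^{3/2}/\sqrt m),\qquad\delta\le\alpha .
\]
Both diagonal blocks have norm at most $\sin^2(2\alpha)/16\le\Lambda/4$. The norm of a positive semidefinite block matrix is at most the sum of the norms of its diagonal blocks, so (C3) holds.

For a quantum algorithm, $\E_{ts}f$ is a polynomial of degree at most $2T$ in $\sin^2(\alpha\pm\delta t)$. It is thus a trigonometric polynomial in $t$ with frequencies at most $4T\delta$, bounded by one on the real line. The maximum principle gives $|\E_{ts}f|\le e^{4T\delta|\im t|}$. By Lemma~\ref{lem:force},
\begin{equation}\label{eq:lb1}
T=\Omega(N/\delta)=\Omega(D\kappa^{3/2}/\epsilon).
\end{equation}

For a classical algorithm, fix its randomness to get a decision tree. Use the identity $|\sin^2z|+|\cos^2z|=\cosh(2\im z)\le e^{2(\im z)^2}$. At $|t|=2$, each newly inspected row multiplies the total absolute weight of a branch by at most $e^{8\delta^2}$. Hence $|\E_{ts}f|\le e^{8T\delta^2}$, and
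\begin{equation}\label{eq:lb1c}
T=\Omega(N/\delta^2)=\Omega(\kappa^3/\epsilon^2).
\end{equation}

\subsection{Masked informative points}

Set
\[
\Gamma=\Id-(1-\Lambda)JJ^\top,\qquad\sigma=\sqrt{\Lambda/m},\qquad\zeta=\frac1{16\sqrt{\ln(RD)}},\qquad\delta=\frac{w}{\zeta^2\sigma}.
\]
Split the rows into $m$ equal groups. A row in group $a$ is
\[
Y_i=\zeta\big(\sqrt\Lambda\,\bm h_a,\ \bm g_i+\delta J\bm\theta_a,\ \bm0\big),\qquad\bm g_i\sim\mathcal N(\bm0,\Gamma).
\]
We have $\delta=\Theta(\epsilon\Lambda^{3/2}\ln(\kappa/\epsilon)/m)$. Since $\kappa/\epsilon\ge D$ and $\ln(x)/x$ decreases for $x\ge e$, this gives $\delta/\sigma=O(\ln D/\sqrt m)$. In particular $2\delta\le\sigma$.

Condition (C1) holds because $\Gamma$ is nonsingular, and (C2) follows from the Gaussian tail bound. For (C3), take the vectors $\bm h_a/\sqrt m$ and the columns of $J$ as the first $2m$ basis vectors. The remaining component $(\Id-JJ^\top)\bm g_i$ is centered, is independent of $J^\top\bm g_i$, and does not depend on $s$. The upper right block of $W_s$ is $\zeta^2\delta\sigma s=ws$. Finally, $\norm{W_s}\le\zeta^2(2\Lambda+\delta^2m)\le\Lambda$.

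\begin{lemma}\label{lem:growth}
Let $\bm b_1,\dots,\bm b_R$ lie in the range of $J$, with $\norm{\bm b_i}^2=m$ and $\norm{\bm b_i}_\infty\le\ell$. Let $f$ be measurable and of degree at most $k$, with $|f|\le1$. The entire extension of $F(t)=\E f(\bm g_1+t\bm b_1,\dots,\bm g_R+t\bm b_R)$ satisfies
\[
|F(t)|\le\exp(2+kL|\im t|)\quad\text{for }|\im t|\le\sigma,\qquad L=O(\log R)\Big(1+\frac1{\sqrt{\Lambda m}}\Big).
\]
\end{lemma}

The proof is in Appendix~\ref{app:B}. Apply the lemma with $\bm b_i=J\bm s_a$ for $i$ in group $a$, so that $\E_{ts}f=F(\delta t)$. Lemma~\ref{lem:force} gives $N/100\le2+4TL\delta$. Since $\Lambda m=\Theta(D^2/\kappa)$,
\begin{equation}\label{eq:lb2}
T=\Omega\!\left(\frac{m^3\min\{1,\sqrt{\Lambda m}\}}{\epsilon\Lambda^{3/2}\log^2(\kappa/\epsilon)}\right)
=\Omega\!\left(\frac{D^{3/2}\kappa\min\{\sqrt\kappa,D\}}{\epsilon\log^2(\kappa/\epsilon)}\right).
\end{equation}
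Bounds \eqref{eq:lb1} and \eqref{eq:lb2} prove part (a).

For part (b), let $\psi$ be a normal density with covariance $\Sigma$. For real $\bm y$, $\bm b$ and $h$,
\begin{equation}\label{eq:gauss}
|\psi(\bm y-\mathrm ih\bm b)|=\psi(\bm y)\exp\!\big(h^2\,\bm b^\top\Sigma^{-1}\bm b/2\big).
\end{equation}
Reaching a given leaf of a decision tree is an event that depends on at most $T$ Gaussian entries. Their covariance is at least $\Lambda\Id$. By \eqref{eq:gauss}, at $|t|=2$ the continued probability of the leaf has modulus at most $e^{2\delta^2\ell^2T/\Lambda}$ times its probability at $\operatorname{Re}t$. Summing over the leaves and averaging over the trees gives $|\E_{ts}f|\le e^{2\delta^2\ell^2T/\Lambda}$. By Lemma~\ref{lem:force},
\[
T=\Omega\big(N\Lambda/(\delta\ell)^2\big)=\tOm(D^2\kappa^2/\epsilon^2).
\]
Together with \eqref{eq:lb1c}, this proves part (b). \qed

\section{Proof of Lemma~\ref{lem:growth}}\label{app:B}

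A term of $f$ may involve few or many entries of a given row. If it involves few, the large noise hides the shift. If it involves many, we use the small noise along $\bm b_i$ and charge its cost to those entries. For this we first replace that small noise by a band-limited kernel.

\emph{Step 1: splitting the noise.} We have $\sigma^2\bm b_i\bm b_i^\top\preceq\Lambda JJ^\top$. So we may write $\bm g_i=\bm g_i'+u_i\bm b_i$, where $u_i\sim\mathcal N(0,\sigma^2)$ is independent of the centered Gaussian vector $\bm g_i'$, whose covariance is
\[
\Gamma-\sigma^2\bm b_i\bm b_i^\top\succeq\Id-JJ^\top .
\]
By \eqref{eq:J}, any set of at most $m$ entries of $\bm g_i'$ has covariance at least $\Id/2$.

Let $\varphi$ be the density of $u_i$. For $\omega_0\ge2$, let $\chi$ be the piecewise linear function that equals one on $[-\omega_0/2,\omega_0/2]$ and vanishes outside $[-\omega_0,\omega_0]$. Define entire functions $\varphi_0$ and $\varphi_1$ by
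\[
\hat\varphi_0(\omega)=\chi(\sigma\omega)e^{-\sigma^2\omega^2/2},\qquad\varphi_1=\varphi-\varphi_0,
\]
where $\hat v(\omega)=\int v(u)e^{-\mathrm i\omega u}du$.

By Cauchy--Schwarz and Plancherel, $\norm v_{L^1}\le\norm{\hat v}_{L^2}+\norm{\hat v'}_{L^2}$. After rescaling to $\sigma=1$, the transform of $\varphi_1(\cdot-\mathrm ih)$ is $(1-\chi(\omega))e^{h\omega-\omega^2/2}$. For $|h|\le1$, it and its derivative have $L^2$ norm $O(e^{-\omega_0^2/16})$. Hence a choice of $\omega_0=O(\sqrt{\log R})$ gives
\begin{equation}\label{eq:phi1}
\norm{\varphi_1(\cdot-t)}_{L^1}\le1/R\qquad\text{for }|\im t|\le\sigma .
\end{equation}
In particular $\norm{\varphi_0}_{L^1}\le1+1/R$. The function $\varphi_0$ has exponential type at most $\omega_0/\sigma$. The Plancherel--P\'olya inequality \cite[Theorem 6.7.1]{Boas} therefore gives
\begin{equation}\label{eq:phi0}
\norm{\varphi_0(\cdot-t)}_{L^1}\le(1+1/R)\,e^{\omega_0|\im t|/\sigma}\qquad\text{for all }t\in\mathbb C .
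\end{equation}

For $j\in\{0,1\}$, define the complex measures
\[
\nu^j_{i,t}=\int\varphi_j(u-t)\,\mathrm{Law}(\bm g_i'+u\bm b_i)\,du .
\]
They depend holomorphically on $t$, and their total variations are bounded by \eqref{eq:phi0} and \eqref{eq:phi1}. The total mass of $\nu^0_{i,t}$ is $\hat\varphi_0(0)=1$. For real $t$, their sum is the law of $\bm g_i+t\bm b_i$. Hence, for all complex $t$,
\begin{equation}\label{eq:expand}
F(t)=\int f\,d\bigotimes_i(\nu^0_{i,t}+\nu^1_{i,t}).
\end{equation}

\emph{Step 2: the band-limited part.} Set $L=\ln(1+2RD)+\ell^2+\omega_0/(\sigma m)$. This has the stated size, since $\sigma m=\sqrt{\Lambda m}$. Let $f_0$ be any measurable function of a subset of the rows, with $|f_0|\le1$ and degree at most $k$. Let $F_0(t)=\int f_0\,d\bigotimes_i\nu^0_{i,t}$, with the product taken over those rows. We claim that
\begin{equation}\label{eq:F0}
|F_0(t)|\le e^{1+kL|\im t|}\qquad\text{for }|\im t|\le1 .
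\end{equation}
By \eqref{eq:phi0}, $F_0$ is bounded on this strip, and $|F_0|\le(1+1/R)^R\le e$ on the real line. By Hadamard's three-lines theorem, it suffices to prove \eqref{eq:F0} when $|\im t|=1$.

For a set $\mathcal I$ of entries, let
\[
f_{\mathcal I}(Y)=\sum_{\mathcal I'\subseteq\mathcal I}(-1)^{|\mathcal I\setminus\mathcal I'|}f_0(Y_{\mathcal I'},0),
\]
where the entries outside $\mathcal I'$ are set to zero. This function depends only on the entries in $\mathcal I$. It is bounded by $2^{|\mathcal I|}$, and it vanishes if $|\mathcal I|>k$. M\"obius inversion gives
\begin{equation}\label{eq:mob}
f_0=\sum_{|\mathcal I|\le k}f_{\mathcal I},\qquad\sum_{\mathcal I}\norm{f_{\mathcal I}}_\infty\le(1+2RD)^k .
\end{equation}

Fix $\mathcal I$, and let $\mathcal I_i$ be its part in row $i$. We bound the total variation of the marginal of $\nu^0_{i,t}$ on $\mathcal I_i$ when $|\im t|=1$.
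\begin{itemize}
\item If $\mathcal I_i$ is empty, the marginal is the number one.
\item If $1\le|\mathcal I_i|\le m$, let $\psi$ be the density of $\bm g_i'$ on $\mathcal I_i$, and let $\bm b$ be the restriction of $\bm b_i$ to $\mathcal I_i$. The marginal has density
\[
\bm y\mapsto\int\varphi_0(u)\,\psi(\bm y-(u+t)\bm b)\,du .
\]
This holds for real $t$ by a change of variables, and for all $t$ by analytic continuation. The covariance of $\psi$ is at least $\Id/2$. By \eqref{eq:gauss}, the total variation is at most $(1+1/R)e^{\ell^2|\mathcal I_i|}$.
\item If $|\mathcal I_i|>m$, then \eqref{eq:phi0} bounds the total variation by
\[
(1+1/R)e^{\omega_0/\sigma}\le(1+1/R)e^{\omega_0|\mathcal I_i|/(\sigma m)}.
\]
\end{itemize}
Multiplying over the rows and using $\sum_i|\mathcal I_i|\le k$, we get
\[
\Big|\int f_{\mathcal I}\,d\bigotimes_i\nu^0_{i,t}\Big|\le\norm{f_{\mathcal I}}_\infty\exp\!\Big(1+k\ell^2+\frac{k\omega_0}{\sigma m}\Big).
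\]
Summing over $\mathcal I$ with \eqref{eq:mob} gives $|F_0(t)|\le e^{1+kL}$, which proves \eqref{eq:F0}.

\emph{Step 3: the remainder.} Let $|\im t|\le\sigma\le1$. Expand \eqref{eq:expand} according to the set $\mathcal R$ of rows that carry $\nu^1_{i,t}$. Fixing the values of those rows turns $f$ into a function $f_0$ as in Step 2. By \eqref{eq:phi1} and \eqref{eq:F0},
\[
|F(t)|\le\sum_{\mathcal R}R^{-|\mathcal R|}\,e^{1+kL|\im t|}=(1+1/R)^R\,e^{1+kL|\im t|}\le e^{2+kL|\im t|}.
\]
This proves the lemma. \qed

\end{document}
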